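\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}

\title{Exponential gradient growth for the 3D quasi-geostrophic\\ equation without boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct smooth solutions of the inviscid 3D quasi-geostrophic equation, on the torus and in the whole space, whose potential vorticity gradient grows at least exponentially for all times. On the torus the initial datum can be a trigonometric polynomial, and the growth survives every small perturbation that vanishes on one horizontal level. In the whole space the datum has compact support. The best rate previously available for smooth periodic data was slightly faster than linear, and came from the 2D Euler equation. The proof uses the fact that potential vorticity cannot move between levels. If it vanishes on a level that carries a saddle point, then the saddle persists up to time $T$ on all levels within distance of order $1/T$.
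\end{abstract}
MSC codes: 35Q35, 35Q86, 76B47, 76U60

\section{Introduction}

The 3D quasi-geostrophic equation is the basic model for the large scale motion of a rapidly rotating, stably stratified fluid \cite{Charney}. Write $X=(x,z)$, where $x=(x_1,x_2)$ is the horizontal position and $z$ is the height. For constant stratification and constant Coriolis parameter, the potential vorticity $q(t,X)$ satisfies
\begin{equation}\label{QG}
\begin{cases}
\p_t q+u\cdot\nabla_x q=0,\\
u=\nabla_x^\perp\psi=(-\p_2\psi,\p_1\psi),\qquad \Delta\psi=q,
\end{cases}
\end{equation}
where $\Delta$ is the Laplacian in all three variables. We work either on $\T^3$, with $\T=\R/2\pi\mathbb{Z}$ and $q$ of mean zero, or on $\R^3$. The velocity is horizontal, so each level $\{z=\mathrm{const}\}$ is invariant, and different levels interact through $\psi$. Solutions on $\T^3$ that do not depend on $z$ are exactly the solutions of the 2D Euler equation on $\T^2$.

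Smooth data, compactly supported in the case of $\R^3$, give rise to unique global smooth solutions; see Bourgeois--Beale \cite{BB} for the periodic setting and Chae \cite{Chae} for the whole space. As for the 2D Euler equation, the velocity gradient is bounded by $\|q\|_{L^\infty}$ up to a logarithm, which leads to
\begin{equation}\label{upper}
\|\nabla q(t)\|_{L^\infty}\le \exp(Ce^{Ct}).
\end{equation}

How much growth really occurs has been studied mostly for the 2D Euler equation. The double exponential rate is attained in the disk, by Kiselev--\v{S}ver\'ak \cite{KS}, and in the half-plane, by Zlato\v{s} \cite{Z2}. Both constructions need vorticity on a solid wall, and far less is known without one. On $\T^2$, Denisov \cite{Denisov} obtained superlinear growth. Jeong--Yao--Zhou \cite{JYZ} proved $\limsup_{t\to\infty}\|\nabla\omega(t)\|_{L^\infty}/(t\log t)=\infty$ for an open set of data on $\T^2$, and for compactly supported data on $\R^2$. Zlato\v{s} \cite{Z1} obtained exponential growth on $\T^2$ for the gradient of $C^{1,\alpha}$ vorticities, and for the Hessian of smooth ones. Exponential growth of the gradient of a \emph{smooth} periodic vorticity remains open. On $\R^2$, Chen--Zhang \cite{CZ} and del Pino--Musso--Wei \cite{dPMW} place infinitely many vortex structures far apart. They reach rates of the form $e^{o(t)}$ with finite energy, and double exponential or faster rates with infinite energy. For axisymmetric flows near Hill's vortex, exponential gradient growth on the symmetry axis is proved in \cite{Hill}.

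For \eqref{QG} on $\T^3$ we know of no lower bounds beyond those inherited from $\T^2$, and for finite energy solutions on $\R^3$ we know of none. In this paper we show that exponential growth does occur for smooth solutions of \eqref{QG} in both domains. On the torus we perturb the steady state
\begin{equation}\label{qbar}
\bar q(X):=\tfrac52\sin^2 z\,(\cos x_1-\cos x_2).
\end{equation}

\begin{thm}\label{thm:torus}
For every $\lambda\in(0,1)$ there is $\eps_0>0$ with the following property. Let $q_0\in C^\infty(\T^3)$ have mean zero, and assume that $\|q_0-\bar q\|_{C^1}<\eps_0$ and
\begin{equation}\label{data}
q_0(\cdot,0)\equiv0,\qquad \p_1\p_zq_0(x,0)>0>\p_2\p_zq_0(x,0)\quad\text{for }|x|\le\tfrac12 .
\end{equation}
Then for each $p\in(1,\infty]$ there is $c>0$ such that the solution of \eqref{QG} satisfies
\begin{equation}\label{growth}
\|\nabla_x q(t)\|_{L^p}\ge c\,e^{(1-1/p)\lambda t}\qquad\text{for all }t\ge0 .
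\end{equation}
\end{thm}

\begin{thm}\label{thm:space}
There are $q_0\in C_c^\infty(\R^3)$ and $\lambda>0$ such that the solution of \eqref{QG} on $\R^3$ satisfies \eqref{growth} for each $p\in(1,\infty]$, with some $c=c(p)>0$.
\end{thm}

\begin{rmk}
(1) Theorem~\ref{thm:torus} assumes no symmetry. Its hypotheses define a $C^2$-open subset of the smooth mean-zero functions that vanish on $\{z=0\}$. For all small $\eps>0$ this set contains
\begin{equation}\label{example}
q_0=\bar q+\eps\sin z\,\sin(x_1-x_2).
\end{equation}

(2) The datum \eqref{example} is even about $z=\pm\pi/2$, so its solution satisfies $\p_z\psi=0$ on these two levels. It therefore also solves the problem in the layer $\T^2\times(-\pi/2,\pi/2)$ with constant density on the lids, which is the setting of \cite{BB}. The growth takes place near the middle of the layer.

(3) Our solutions depend on $z$ in an essential way. They do not settle the question for the 2D Euler equation, and we do not claim that \eqref{upper} is sharp.
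\end{rmk}

As in \cite{Denisov,JYZ}, we start from an orbitally stable flow with a saddle point. Two obstacles separate this starting point from exponential growth.

The first is that orbital stability holds only in integral norms. It allows a small amount of vorticity of amplitude one to come near the saddle and stay there. Such vorticity can change the velocity gradient by a quantity of order one, and may destroy hyperbolicity. In two dimensions this can be excluded for a limited time: in \cite{CZ,dPMW}, a perturbation of size $\eps$ is shown to be stretched exponentially up to a time that is a negative power of $\eps$. For \eqref{QG} there is a pointwise bound that lasts forever. If $q_0$ vanishes on $\{z=0\}$, then $|q(t,x,z)|\le M|z|$ for all $t$. The saddle on the level $z=0$ is therefore never destroyed, but this level carries nothing to be stretched. A nearby level $z$ carries a perturbation of size $|z|$, and we show that its saddle survives for a time of order $1/|z|$. One solution thus contains perturbations of every small size, each on its own level. At time $T$ we look at the levels with $z\sim1/T$, and this costs only a power of $T$.

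The second obstacle is that the usual logarithmic estimate for $\nabla u$ involves $\|\nabla q\|_{L^\infty}$, and we have nothing better than \eqref{upper} for this norm. We avoid $\nabla u$ altogether and follow two particles at a finite distance. Down to distance $e^{-\lambda T}$, the logarithmic loss on the level $z$ is of order $|z|T$, which is small for our choice of $z$.

\subsection*{Notations}
\begin{itemize}
\item We write $Y=(y,\zeta)$ for a second point of the domain, and $\bar X:=(-x_1,x_2,z)$. The standard basis of $\R^2$ is $e_1,e_2$, and $x^\perp:=(-x_2,x_1)$.
\item The letter $C$ stands for constants that may differ between occurrences. They never depend on time, nor on the small parameters $\eps,\rho,\delta,\ell$.
\item We write $o(1)$ for a quantity that tends to zero as $\eps\to0$ (on $\T^3$) or as $\rho\to0$ (on $\R^3$), uniformly in time and in the admissible data.
\end{itemize}

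\section{Preliminary results}

This section contains two ingredients of the stability analysis. Section~\ref{sec:cons} lists the conservation laws of \eqref{QG}. Section~\ref{sec:riesz} shows that a function whose Newtonian energy is almost maximal must be concentrated.

\subsection{Conserved quantities and a symmetry}\label{sec:cons}

\begin{lem}\label{lem:cons}
Let $q$ be a smooth solution of \eqref{QG}, with compactly supported datum in the case of $\R^3$.
\begin{enumerate}
\item[(a)] For all $t$ and $z$, the function $q(t,\cdot,z)$ is equimeasurable with $q_0(\cdot,z)$.
\item[(b)] The energy $\int|\nabla\psi|^2\,dX=-\int q\psi\,dX$ is conserved.
\item[(c)] On $\R^3$, the impulse $\int x_1q\,dX$ is conserved.
\item[(d)] If $q_0$ is odd in $x_1$, then so is $q(t)$, and $u_1=0$ on $\{x_1=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $u(t,\cdot,z)$ is a divergence-free planar vector field. For (b), we have
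\[
\frac12\frac{d}{dt}\int|\nabla\psi|^2=-\int\psi\,\p_tq=-\int q\,u\cdot\nabla_x\psi=0 .
\]
On $\R^3$ the velocity is
\begin{equation}\label{BS}
u=\frac1{4\pi}K*q,\qquad K(X):=\frac{x^\perp}{|X|^3}.
\end{equation}
Since $K$ is odd, $\frac{d}{dt}\int x_1q=\int qu_1=0$, which is (c). Finally, $-q(t,\bar X)$ is also a solution, so (d) follows from uniqueness.
\end{proof}

\subsection{Concentration from the Newtonian energy}\label{sec:riesz}

For bounded integrable $f\ge0$ on $\R^3$, let
\[
I(f):=\iint\frac{f(X)f(Y)}{|X-Y|}\,dXdY .
\]
We use two classical facts \cite[Theorems 3.7 and 9.7]{LL}. By Riesz's inequality, $I(f)\le I(f^*)$, where $f^*$ is the symmetric decreasing rearrangement of $f$. By Newton's theorem, two radial densities supported in balls with disjoint interiors interact like point masses at their centers.

\begin{lem}\label{lem:conc}
Let $f_0\ge0$ be bounded, have integral $1$, be radially nonincreasing about some point, and be supported in the ball of radius $\rho$ about that point. Let $f$ be equimeasurable with $f_0$. Then $I(f)\le I(f_0)$. If in addition $I(f)\ge I(f_0)-1$, then there is $(p_1,p_2)\in\R^2$ such that
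\[
\int_{\{\max_{i=1,2}|x_i-p_i|>R\}}f\,dX\le\frac{16\rho}{R}\qquad\text{for all }R\in(0,1].
\]
\end{lem}

\begin{proof}
The first claim is Riesz's inequality. For the second, fix $i\in\{1,2\}$ and $s\in\R$. Let $f_1:=f\mathbf 1_{\{x_i>s\}}$, $f_2:=f-f_1$ and $\Theta(s):=\int f_1$. Both $f_1^*$ and $f_2^*$ are supported in a ball of radius $\rho$. Translate them so that their centers are $2\rho$ apart. Their sum is then equimeasurable with $f_0$, so the two facts above give
\[
I(f_0)\ge I(f_1)+I(f_2)+\frac{\Theta(s)(1-\Theta(s))}{\rho}.
\]
Expanding $I(f)=I(f_1+f_2)$ and using $I(f_0)\le I(f)+1$, we obtain
\begin{equation}\label{split}
\frac{\Theta(s)(1-\Theta(s))}{\rho}\le1+2\iint_{\{y_i\le s<x_i\}}\frac{f(X)f(Y)}{|X-Y|}\,dXdY .
\end{equation}
The integral over $s\in\R$ of the last term equals $\iint\frac{|x_i-y_i|}{|X-Y|}f(X)f(Y)\,dXdY\le1$.

Choose $p_i$ with $\Theta(p_i)=\frac12$. For $s\in[p_i,p_i+R]$ we have $1-\Theta(s)\ge\frac12$ and $\Theta(s)\ge\Theta(p_i+R)$. Integrating \eqref{split} over this interval gives $\frac R2\Theta(p_i+R)\le\rho(R+1)$, so $\Theta(p_i+R)\le4\rho/R$. In the same way, $1-\Theta(p_i-R)\le4\rho/R$. It remains to add the four bounds.
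\end{proof}

\section{Uniform-in-time estimates}

We now prove the estimates that hold for all times. The first two subsections describe the large scale flow on $\T^3$ and on $\R^3$. The third bounds the velocity induced by the remainder near the level $z=0$.

\subsection{Orbital stability of a cellular flow on $\T^3$}

Let
\[
\varphi(z):=1+\tfrac12\sin^2z,\qquad m(z):=\tfrac52\sin^2z,\qquad w(x):=\cos x_2-\cos x_1 .
\]
Then $\varphi-\varphi''=m$ and $\Delta_xw=-w$. Hence $\bar q=-mw$ has stream function $\varphi w$ and velocity
\begin{equation}\label{ubar}
\bar u(x,z)=\varphi(z)\,(\sin x_2,\sin x_1).
\end{equation}
On each level both $\bar q$ and $\varphi w$ are multiples of $w$, so $\bar q$ is steady.

The next proof uses Arnold's method \cite{Arnold}, which was brought to quasi-geostrophic flows by Blumen \cite{Blumen}. The use of a higher Casimir to fix the amplitudes goes back to \cite{WS}, and we define the translation by Fourier phases as in \cite{JYZ}.

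\begin{prop}\label{prop:torus}
For every $\delta>0$ there is $\eps>0$ with the following property. If $q_0\in C^\infty(\T^3)$ has mean zero and $\|q_0-\bar q\|_{L^\infty}\le\eps$, then there is $\gamma\in C^1([0,\infty);\R^2)$ with $|\gamma(0)|\le\delta$ and
\[
\|q(t)-\bar q(x-\gamma(t),z)\|_{L^2}\le\delta,\qquad|\gamma'(t)|\le\delta\qquad\text{for all }t\ge0 .
\]
\end{prop}

\begin{proof}
The horizontal average of $q$ does not depend on time, is bounded by $\eps$, and induces no velocity. After subtracting it, we may assume that $q(t)$ lies in the space $H$ of $L^2$ functions with zero horizontal averages, and that $\|q_0-\bar q\|_{L^\infty}\le2\eps$. Set
\[
\mu:=m/\varphi,\qquad\nu:=\sqrt\mu,\qquad\calT:=\nu(-\Delta)^{-1}\nu .
\]
The operator $\calT$ is compact, self-adjoint and nonnegative on $H$. Let $\mathcal W$ be the span of $\cos x_1$, $\sin x_1$, $\cos x_2$ and $\sin x_2$.

\emph{Step 1: the largest eigenvalue of $\calT$ is $1$, with eigenspace $\nu\varphi\mathcal W$.} Since $-\Delta(\varphi W)=\mu\varphi W$ for $W\in\mathcal W$, the functions $\nu\varphi W$ are fixed by $\calT$. Conversely, let $\calT h=\theta h$ with $\theta>0$ and $h\ne0$, and put $\chi:=(-\Delta)^{-1}(\nu h)$. Then $\nu\chi=\theta h$ and $-\Delta\chi=\mu\chi/\theta$. Using $\varphi-\varphi''=\mu\varphi$ and integrating by parts in $z$, we find
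\[
\Big(\frac1\theta-1\Big)\int\mu\chi^2=\int\big(|\nabla\chi|^2-\mu\chi^2\big)=\int\big(|\nabla_x\chi|^2-\chi^2\big)+\int\varphi^2\Big|\p_z\frac\chi\varphi\Big|^2 .
\]
Both integrals on the right are nonnegative, the first by Poincar\'e's inequality on $\T^2$. They both vanish only if $\chi\in\varphi\mathcal W$. As $\int\mu\chi^2=\theta^2\|h\|_{L^2}^2>0$, the claim follows.

\emph{Step 2: $q(t)$ stays close to $m\mathcal W$.} Let $\nu_\eps:=\sqrt{\mu+\eps}$, $\calT_\eps:=\nu_\eps(-\Delta)^{-1}\nu_\eps$ and $h(t):=q(t)/\nu_\eps$. By Lemma~\ref{lem:cons}(a) and (b), both $\|h\|_{L^2}^2$ and $\langle h,\calT_\eps h\rangle$ are conserved. Since $0\le\nu_\eps-\nu\le\sqrt\eps$, we have
\[
\|\calT_\eps-\calT\|\le C\sqrt\eps,\qquad\|h(0)+\nu\varphi w\|_{L^2}\le C\sqrt\eps .
\]
It follows that $\langle h(t),(1-\calT)h(t)\rangle\le C\sqrt\eps$ for all $t$. By Step~1 and the compactness of $\calT$, the distance from $h(t)$ to $\nu\varphi\mathcal W$ is $o(1)$. Multiplying by $\nu_\eps$, we see that the $L^2$ distance from $q(t)$ to $m\mathcal W$ is $o(1)$.

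An element of $m\mathcal W$ is determined by its integrals against $\varphi e^{-ix_1}$ and $\varphi e^{-ix_2}$. Let
\[
k_j(t):=\int q(t)\varphi(z)e^{-ix_j}\,dX,\qquad k_*:=2\pi^2\int_\T m\varphi\,dz,
\]
and write $k_1=k_*Ae^{-i\gamma_1}$ and $k_2=-k_*Be^{-i\gamma_2}$ with $A,B\ge0$. Then
\begin{equation}\label{qW}
\|q(t)-mW(t)\|_{L^2}=o(1),\qquad W:=A\cos(x_1-\gamma_1)-B\cos(x_2-\gamma_2).
\end{equation}

\emph{Step 3: the amplitudes and the phases.} The difference in \eqref{qW} is bounded in $L^\infty$, so it is also $o(1)$ in $L^4$. The averages of $W^2$ and $W^4$ over $\T^2$ are
\[
\tfrac12(A^2+B^2)\qquad\text{and}\qquad\tfrac38\big((A^2+B^2)^2+2A^2B^2\big).
\]
Conservation of $\|q\|_{L^2}$ and $\|q\|_{L^4}$ therefore gives $A^2+B^2=2+o(1)$ and $A^2B^2=1+o(1)$. Hence $A=1+o(1)$ and $B=1+o(1)$. In particular $k_1$ and $k_2$ stay away from zero, so $\gamma=(\gamma_1,\gamma_2)$ can be chosen of class $C^1$ with $\gamma(0)=o(1)$. By \eqref{qW}, $q(t)$ is within $o(1)$ of $\bar q(x-\gamma(t),z)$ in $L^2$.

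Finally, $k_j'=\int q\,u\cdot\nabla_x(\varphi e^{-ix_j})\,dX$ is a bounded quadratic form in $q\in L^2$. It vanishes at the horizontal translates of $\bar q$, because these are steady. Thus $k_j'=o(1)$, and so $\gamma'=o(1)$.
\end{proof}

\subsection{Control of a concentrated dipole in $\R^3$}

In the whole space, the saddle is produced by a pair of small vortices at height $z=1$. Fix a nonnegative, radially nonincreasing $F\in C_c^\infty(\{|X|<1\})$ with $\int F=1$. Let $x_*:=(0,\sqrt2)$. Fix a smooth cutoff $0\le\chi\le1$ that is even in $x_1$, is supported in the ball of radius $\frac12$ about $(x_*,0)$, and equals $1$ on the concentric ball of radius $\frac14$. For $0<\rho\le\frac14$ define
\begin{equation}\label{dipole}
\begin{gathered}
f_0(X):=\rho^{-3}F\Big(\frac{X-(1,0,1)}{\rho}\Big),\qquad g_0(X):=\rho\,z^2x_1\chi(X)\mathbf 1_{\{x_1>0\}},\\
q_0(X):=4\pi\big[(f_0+g_0)(X)-(f_0+g_0)(\bar X)\big].
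\end{gathered}
\end{equation}
Then $q_0\in C_c^\infty(\R^3)$. Let $f(t)$ and $g(t)$ be the transports of $f_0$ and $g_0$ by the flow. By Lemma~\ref{lem:cons}(d), both remain supported in $\{x_1\ge0\}$, and \eqref{BS} becomes
\begin{equation}\label{BS2}
u(t,X)=\int\big[K(X-Y)-K(X-\bar Y)\big](f+g)(t,Y)\,dY .
\end{equation}
Moreover, $g(t)$ is supported in $\{|z|\le\frac12\}$, and $f(t)$ is supported in
\[
\Sigma:=\{x_1\ge0,\ |z-1|\le\tfrac14\}.
\]

The next proposition says that $f$ behaves like a travelling point mass for all times. It rests on a comparison of the energy with that of the best rearrangement, as in Turkington's work on planar vortices \cite{Turk}.

\begin{prop}\label{prop:dipole}
For small $\rho$ there is a continuous, piecewise linear function $\beta:[0,\infty)\to\R$ with $\beta(0)=o(1)$ and $\beta'=-\frac14+o(1)$, such that for all $t\ge0$ and all bounded Lipschitz functions $\Phi$ on $\Sigma$,
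\begin{equation}\label{point}
\Big|\int f(t)\Phi\,dX-\Phi(1,\beta(t),1)\Big|\le o(1)\,\|\Phi\|_{W^{1,\infty}(\Sigma)} .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: concentration.} Let $J(f):=\iint f(X)f(Y)|X-\bar Y|^{-1}\,dXdY$. The energy equals $8\pi\big(I(f+g)-J(f+g)\big)$. All of its terms that involve $g$ are $O(\rho)$, since $\|g\|_{L^1}+\|g\|_{L^\infty}\le C\rho$ and the supports of $f$ and $g$ are at least $\frac14$ apart in $z$. Also $J(f_0)=\frac12$ by Newton's theorem. Conservation of energy and the first claim of Lemma~\ref{lem:conc} give
\[
0\le I(f_0)-I(f(t))=\tfrac12-J(f(t))+O(\rho).
\]
Since $J\ge0$, for small $\rho$ we conclude that
\begin{equation}\label{IJ}
I(f(t))\ge I(f_0)-1,\qquad J(f(t))\le\tfrac12+C\rho .
\end{equation}
We apply Lemma~\ref{lem:conc} with $R=\rho^{1/4}$. It gives $p_1(t),p_2(t)$ such that $f(t)$ has mass at most $16\rho^{3/4}$ outside
\[
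S(t):=\{|x_1-p_1(t)|\le R,\ |x_2-p_2(t)|\le R,\ |z-1|\le\rho\}.
\]

Conservation of impulse and $x_1g\ge0$ give $\int x_1f(t)\le1+C\rho$. Since $x_1f\ge0$, this implies $p_1\le1+o(1)$. On the other hand, $J(f(t))\ge(1-o(1))/(2p_1+CR)$, so \eqref{IJ} gives $p_1\ge1-o(1)$. Hence \eqref{point} holds with $p_2(t)$ in place of $\beta(t)$. Clearly $p_2(0)=o(1)$.

\emph{Step 2: the speed.} We claim that
\begin{equation}\label{speed}
p_2(t)-p_2(s)=-\tfrac14(t-s)+o(1)\qquad\text{for }0\le s\le t\le s+1 .
\end{equation}
Fix $s$, and translate in $x_2$ so that $p_2(s)=0$. Fix $\sigma\in C_c^\infty(\R^2)$, supported in $\{x_1\ge\frac12\}$, with $\sigma(x)=x_2$ on the rectangle $\Pi:=\{|x_1-1|\le\frac14,\ |x_2|\le2\}$. By \eqref{BS2} and the oddness of $K$,
\begin{align}\label{dsigma}
\frac{d}{dt}\int f\sigma\,dX={}&\frac12\iint K(X-Y)\cdot\big(\nabla\sigma(x)-\nabla\sigma(y)\big)f(X)f(Y)\,dXdY\nonumber\\
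&-\iint K(X-\bar Y)\cdot\nabla\sigma(x)f(X)f(Y)\,dXdY+O(\rho),
\end{align}
where the last term comes from $g$.

Suppose that $|p_2(t)|\le1$. The kernel in the first integral is bounded by $C/|X-Y|$, and it vanishes when $x,y\in\Pi$. If $x\notin\Pi$, then $X$ is at distance at least $\frac18$ from $S(t)$. We split $f$ into its parts inside and outside $S(t)$, and apply to the second part the inequality
\[
\int\frac{h(Y)}{|X-Y|}\,dY\le C\|h\|_{L^\infty}^{1/3}\|h\|_{L^1}^{2/3}.
\]
For $x\notin\Pi$ this gives $\int f(Y)|X-Y|^{-1}\,dY\le C(1+\rho^{-1}\rho^{1/2})$. The mass of $f$ in $\{x\notin\Pi\}$ is at most $16\rho^{3/4}$, so the first integral in \eqref{dsigma} is $O(\rho^{1/4})$.

The kernel in the second integral is bounded and Lipschitz on $\Sigma\times\Sigma$, because $x_1\ge\frac12$ on the support of $\sigma$. By Step~1, this integral equals $K(2,0,0)\cdot e_2+o(1)=\frac14+o(1)$. We have shown that
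\begin{equation}\label{cond}
\frac{d}{dt}\int f\sigma=-\frac14+o(1)\quad\text{and}\quad\int f\sigma=p_2(t)+o(1)\qquad\text{whenever }|p_2(t)|\le1 .
\end{equation}

Let $[s,t_*]\subset[s,s+1]$ be the largest interval on which $f$ has mass at least $\frac12$ in $\{|x_2|\le\frac12\}$. On this interval $|p_2|\le\frac12+R\le1$, so \eqref{cond} yields \eqref{speed} for $t\le t_*$. In particular $|p_2(t_*)|\le\frac13$, and the mass in $\{|x_2|\le\frac12\}$ at time $t_*$ is $1-o(1)$. This mass is continuous in time, so $t_*=s+1$. This proves \eqref{speed}.

To finish, let $\beta$ interpolate linearly between the values $p_2(n)$, $n=0,1,2,\dots$. By \eqref{speed}, $\beta'=-\frac14+o(1)$ and $\beta-p_2=o(1)$.
\end{proof}

\subsection{Velocity estimates near the level $z=0$}

The following lemma applies on both $\T^3$ and $\R^3$. Its point is that the logarithm carries a factor $|z|$.

\begin{prop}\label{prop:vel}
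Let $r\in L^2\cap L^\infty$, with mean zero in the periodic case, and let $v:=\nabla_x^\perp\Delta^{-1}r$. Assume that
\[
\|r\|_{L^2}\le\delta,\qquad|r(y,\zeta)|\le M|\zeta|\quad\text{for }|\zeta|\le1 .
\]
Let $0<R\le\frac12$ and $|z|\le R$. Then for all $x,x'$ with $0<d:=|x-x'|\le R/2$,
\begin{align}
|v(x,z)|&\le C\big(MR^2+\delta R^{-1/2}\big),\label{v1}\\
|v(x,z)-v(x',z)|&\le Cd\Big(MR+\delta R^{-3/2}+M|z|\log\frac1d\Big).\label{v2}
\end{align}
\end{prop}

\begin{proof}
In both domains $v=\mathcal K*r$, where $|\mathcal K(Y)|\le C|Y|^{-2}$ and $|\nabla\mathcal K(Y)|\le C|Y|^{-3}$. On $\T^3$, $|Y|$ denotes the distance to the origin. Let $X=(x,z)$ and $s=|Y-X|$. For $s\le R$ we have $|r(Y)|\le M(|z|+s)\le2MR$.

In $v(X)$, the region $s\le R$ contributes at most $CMR^2$. By the Cauchy--Schwarz inequality, the region $s>R$ contributes at most $C\delta R^{-1/2}$. This proves \eqref{v1}.

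For \eqref{v2} we use three regions. On $s\le2d$ we bound the two kernels separately, which gives $CMRd$. On $s>2d$ their difference is at most $Cds^{-3}$. Hence the region $2d<s\le R$ contributes at most
\[
Cd\int_{2d}^RM(|z|+s)\,\frac{ds}{s}\le CMd\Big(|z|\log\frac1d+R\Big),
\]
and the region $s>R$ contributes at most $Cd\,\delta R^{-3/2}$.
\end{proof}

\section{Proof of the main theorems}

Both theorems follow from one criterion. Let $e_+,e_-$ be an orthonormal basis of $\R^2$, and write $y=\xi e_++\eta e_-$. For $0<\ell\le\frac1{20}$, let $Q:=\{|\xi|\le\ell,\ |\eta|\le\ell\}$. Given $\lambda_*>0$ and a continuous, piecewise $C^1$ path $\gamma:[0,\infty)\to\R^2$, define the error $\calE$ by
\begin{equation}\label{frame}
u(t,\gamma(t)+y,z)-\gamma'(t)=\lambda_*(\xi e_+-\eta e_-)+\calE(t,y,z).
\end{equation}
We will select particles by their position at the final time, a device also used in \cite{dPMW}.

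\begin{prop}\label{prop:key}
Let $q$ be a global smooth solution of \eqref{QG}, and let $0<\kappa\le\frac1{10}$. Suppose that there are $z_0,N,c_0,j>0$ such that, for all $t\ge0$, $0<z\le z_0$, distinct $y,y'\in Q$, and $\xi,\xi'\in[-\ell,\ell]$,
\begin{gather}
|\calE(t,y,z)|\le\kappa\lambda_*\ell,\label{H1}\\
|\calE(t,y,z)-\calE(t,y',z)|\le\lambda_*|y-y'|\Big(\kappa+Nz\log\frac1{|y-y'|}\Big),\label{H2}\\
\big|q_0(\gamma(0)+\xi e_++\ell e_-,z)-q_0(\gamma(0)+\xi'e_+-\ell e_-,z)\big|\ge c_0z^j.\label{H3}
\end{gather}
Then \eqref{growth} holds for every $0<\lambda<(1-4\kappa)\lambda_*$ and every $p\in(1,\infty]$.
\end{prop}

\begin{proof}
Let $T$ be so large that $\lambda_*T\ge1$ and $z_T:=\kappa/(N\lambda_*T)\le z_0$. Fix $z\in[z_T/2,z_T]$ and $s\in(-\ell,\ell)$. In the frame centered at $\gamma$, the particles on the level $z$ solve
\begin{equation}\label{ode}
\xi'=\lambda_*\xi+\calE\cdot e_+,\qquad\eta'=-\lambda_*\eta+\calE\cdot e_- .
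\end{equation}

\emph{Step 1: two particles that stay in $Q$.} We claim that, for each sign, there is a solution $(\xi_\pm,\eta_\pm)$ of \eqref{ode} that stays in $Q$ on $[0,T]$ and satisfies
\[
\eta_\pm(0)=\pm\ell,\qquad\xi_\pm(T)=s .
\]
To see this, replace $\calE(t,y,z)$ by its value at the point of $Q$ nearest to $y$. The modified system is Lipschitz in $y$ on $[0,T]$, because $u$ is smooth, and it satisfies \eqref{H1} for all $y\in\R^2$. Since $\kappa<1$, the strip $|\eta|\le\ell$ is forward invariant, and $|\xi|$ is strictly increasing wherever $|\xi|\ge\ell$.

Fix $\eta(0)=\pm\ell$. The continuous map $\xi(0)\mapsto\xi(T)$ sends $\ell$ above $\ell$ and $-\ell$ below $-\ell$, so it takes the value $s$. The corresponding trajectory never reaches $|\xi|=\ell$. It therefore stays in $Q$ and solves the original system.

\emph{Step 2: their distance at time $T$.} Let $a:=\xi_+-\xi_-$, $b:=\eta_+-\eta_-$ and $d_*:=e^{-\lambda_*T}$. The function $d\log(1/d)$ is increasing on $(0,1/e]$, and $d_*\le1/e$. Hence
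\[
d\log\frac1d\le\lambda_*T\,(d+d_*)\qquad\text{for all }d\in(0,1).
\]
Since $Nz\lambda_*T\le\kappa$, the bound \eqref{H2} shows that the values of $\calE$ at the two particles differ by at most $2\kappa\lambda_*(|a|+|b|+d_*)$. Thus, for almost every $t\in[0,T]$,
\begin{equation}\label{ab}
\begin{aligned}
\frac{d}{dt}|a|&\ge\lambda_*|a|-2\kappa\lambda_*(|a|+|b|+d_*),\\
\frac{d}{dt}|b|&\le-\lambda_*|b|+2\kappa\lambda_*(|a|+|b|+d_*).
\end{aligned}
\end{equation}

Let $D:=|a|-|b|-d_*$. Wherever $D>0$ we have $d_*<|a|$, and \eqref{ab} gives
\[
D'\ge(1-8\kappa)\lambda_*(|a|+|b|)>0 .
\]
So if $D$ were positive at some time, it would still be positive at time $T$. This is impossible because $a(T)=0$. Hence $|a|\le|b|+d_*$ on $[0,T]$, and the second line of \eqref{ab} becomes
\[
\frac{d}{dt}|b|\le-(1-4\kappa)\lambda_*|b|+4\kappa\lambda_*d_* .
\]
Since $|b(0)|=2\ell\le\frac1{10}$ and $\frac{4\kappa}{1-4\kappa}\le\frac23$, we obtain
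\begin{equation}\label{bT}
|b(T)|\le2\ell e^{-(1-4\kappa)\lambda_*T}+\frac{4\kappa}{1-4\kappa}\,d_*\le e^{-(1-4\kappa)\lambda_*T}.
\end{equation}

\emph{Step 3: the gradient.} At time $T$ the two particles lie on the segment $\{\xi=s\}\cap Q$, at distance $|b(T)|$. By \eqref{H3}, the values of $q$ that they carry differ by at least $c_0z^j$. H\"older's inequality and \eqref{bT} give
\[
\big\|\nabla_xq(T,\gamma(T)+se_++\eta e_-,z)\big\|_{L^p_\eta(-\ell,\ell)}\ge c_0z^j\,e^{(1-1/p)(1-4\kappa)\lambda_*T}.
\]
This holds for all $s\in(-\ell,\ell)$ and $z\in[z_T/2,z_T]$. Taking the $L^p$ norm in these two variables, we find
\[
\|\nabla_xq(T)\|_{L^p}\ge c\,T^{-j-1/p}\,e^{(1-1/p)(1-4\kappa)\lambda_*T},
\]
with $c>0$ independent of $T$. This implies \eqref{growth} for large times. On bounded time intervals \eqref{growth} holds after decreasing $c$, since $\|\nabla_xq(t)\|_{L^p}$ is continuous in time and, by \eqref{H3} and Lemma~\ref{lem:cons}(a), never zero.
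\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Choose $\kappa\in(0,\frac1{10}]$ with $1-4\kappa>\lambda$, and set
\[
\lambda_*:=1,\qquad e_+:=\tfrac1{\sqrt2}(1,1),\qquad e_-:=\tfrac1{\sqrt2}(1,-1).
\]
Then $\xi e_+-\eta e_-=(y_2,y_1)$, which is the linearization of \eqref{ubar} at the origin of the level $z=0$. The parameters $\ell$ and $\delta$ will be fixed below, in this order. Given $\delta$, let $\eps_0\le1$ be so small that Proposition~\ref{prop:torus} applies, and let $\gamma$ be the path it provides. Put
\[
r(t,x,z):=q(t,x,z)-\bar q(x-\gamma(t),z),\qquad v:=\nabla_x^\perp\Delta^{-1}r .
\]
Then $\|r(t)\|_{L^2}\le\delta$. Since $q_0$ and $\bar q$ vanish on $\{z=0\}$ and have bounded $C^1$ norms, Lemma~\ref{lem:cons}(a) gives $|r(t,x,z)|\le M|z|$ with an absolute constant $M$.

The error in \eqref{frame} is
\[
\calE(t,y,z)=\big[\bar u(y,z)-(y_2,y_1)\big]-\gamma'(t)+v(t,\gamma(t)+y,z).
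\]
For $y\in Q$ and $0<z\le\ell$, the bracket is $O(\ell^3)$ and its $y$-gradient is $O(\ell^2)$. We apply Proposition~\ref{prop:vel} with $R=6\ell$, noting that $Q$ has diameter less than $R/2$. With $d=|y-y'|$, this gives
\begin{align*}
|\calE(t,y,z)|&\le C\big(\ell^2+\delta\ell^{-1/2}\big),\\
|\calE(t,y,z)-\calE(t,y',z)|&\le Cd\Big(\ell+\delta\ell^{-3/2}+z\log\frac1d\Big).
\end{align*}
Take $\delta:=\ell^{5/2}$, with $\ell$ small in terms of $\kappa$. Then \eqref{H1} and \eqref{H2} hold for any $z_0\le\ell$, and $\gamma(0)+Q\subset\{|x|\le\frac12\}$.

It remains to check \eqref{H3}. Let $G:=\p_zq_0(\cdot,0)$. By \eqref{data} and compactness, there is $c_1>0$ such that
\[
e_-\cdot\nabla G-|e_+\cdot\nabla G|\ge c_1\qquad\text{on }\{|x|\le\tfrac12\}.
\]
The two points in \eqref{H3} differ by $2\ell e_-+(\xi-\xi')e_+$, and $|\xi-\xi'|\le2\ell$. Integrating along the segment between them, we see that the values of $G$ differ by at least $2\ell c_1$. Since $q_0(x,z)=zG(x)+O(z^2)$, condition \eqref{H3} holds with $j=1$ and $c_0=\ell c_1$, once $z_0$ is small in terms of $q_0$. Proposition~\ref{prop:key} now gives \eqref{growth}.
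\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
We take the datum \eqref{dipole}. The velocity of a point dipole at $(\pm1,0,1)$ is
\[
U(x,z):=K(x_1-1,x_2,z-1)-K(x_1+1,x_2,z-1).
\]
On the line $x_1=z=0$ we have $U=-2(2+x_2^2)^{-3/2}e_2$. Therefore
\[
U(x_*,0)=-\tfrac14e_2,\qquad\p_2U_2(x_*,0)=\tfrac{3\sqrt2}{16}=:\lambda_* .
\]
The field $U$ is divergence-free in $x$, with $U_1$ odd and $U_2$ even in $x_1$. Hence $\nabla_xU(x_*,0)=\mathrm{diag}(-\lambda_*,\lambda_*)$.

We set $e_+:=e_2$, $e_-:=e_1$, $\kappa:=\frac1{10}$, $z_0:=\ell^2$ and $\gamma(t):=x_*+\beta(t)e_2$, with $\beta$ from Proposition~\ref{prop:dipole}. Let $y\in Q$ and $0<z\le z_0$. We estimate the two parts of \eqref{BS2} at $X=(\gamma(t)+y,z)$ separately.

The point $X$ is at vertical distance at least $\frac12$ from $\Sigma$. So the kernel in \eqref{BS2} and its $X$-derivatives are bounded Lipschitz functions of $Y\in\Sigma$, uniformly in $X$. By \eqref{point}, the velocity induced by $f$ equals $U(x_*+y,z)+o(1)$ in $C^1(Q)$. Thus the part of the flow that we control only through conservation laws enters as a small $C^1$ error near the saddle; an error of this kind is used in \cite{HLY} to handle a free surface. By Taylor's formula,
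\[
U(x_*+y,z)+\tfrac14e_2-\lambda_*(\xi e_+-\eta e_-)
\]
is $O(\ell^2)$, and its $y$-gradient is $O(\ell)$.

The velocity induced by $g$ is $\nabla_x^\perp\Delta^{-1}r$, where $r(t,X):=4\pi[g(t,X)-g(t,\bar X)]$. By Lemma~\ref{lem:cons}(a), $\|r(t)\|_{L^2}\le C\rho$ and $|r(t,X)|\le C\rho z^2\le|z|$ for small $\rho$ and $|z|\le1$. So Proposition~\ref{prop:vel} applies with $M=1$ and $R=6\ell$.

Combining these estimates with $\gamma'=-\frac14e_2+o(1)$, we obtain
\begin{align*}
|\calE(t,y,z)|&\le C\ell^2+C\rho\ell^{-1/2}+o(1),\\
|\calE(t,y,z)-\calE(t,y',z)|&\le d\Big(C\ell+C\rho\ell^{-3/2}+o(1)+Cz\log\frac1d\Big),\qquad d=|y-y'|.
\end{align*}
Choosing first $\ell$ and then $\rho$ small gives \eqref{H1} and \eqref{H2}.

Finally, $\gamma(0)=x_*+o(1)e_2$ lies on $\{x_1=0\}$, and $\chi=1$ at the two points in \eqref{H3}. The values of $q_0$ at these points are $\pm4\pi\rho\ell z^2$, so \eqref{H3} holds with $j=2$. Proposition~\ref{prop:key} gives \eqref{growth} with $\lambda=\lambda_*/2$.
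\end{proof}

\section{Discussions}

We close with the limits of the method and some questions that it leaves open.

\medskip
1. \textbf{The 2D Euler equation.} The third variable enters through the bound $|q|\le M|z|$. Without it, the factor $z$ in \eqref{H2} is replaced by the amplitude of the perturbation near the saddle. Even if this amplitude were known to stay of size $\eps$, the proof of Proposition~\ref{prop:key} would stop at a time of order $1/\eps$. For the same reason, we do not know whether the condition $q_0(\cdot,0)\equiv0$ can be removed from Theorem~\ref{thm:torus}.

\medskip
2. \textbf{Faster growth.} Our argument works on levels where the strain created by the stretched potential vorticity is negligible, so it cannot give more than an exponential rate. The double exponential mechanism of \cite{KS} relies on exactly this self-induced strain. Whether \eqref{upper} is attained by a smooth solution on $\T^3$, or by a compactly supported one on $\R^3$, is open.

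\medskip
3. \textbf{Other data and models.} Proposition~\ref{prop:key} applies to any solution for which \eqref{H1}--\eqref{H3} can be checked. We expect Theorem~\ref{thm:torus} to extend to smooth variable stratification, where $\p_z^2$ is replaced by $\p_z(a(z)\p_z)$ with $a>0$. It would also be interesting to know whether exponential growth is generic among the data near $\bar q$ that vanish on $\{z=0\}$, and whether it occurs for an open set of compactly supported data in $\R^3$ without odd symmetry.

\end{document}
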